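# Points with prescribed derivative and the three circles theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauthier and Vigny proved that, for a polynomial $f$ and for $\lambda$ outside a polar set, the solutions of $(f^n)'(z)=\lambda$ equidistribute towards the equilibrium measure of $f$. Okuyama removed the polar set by an analysis of Siegel discs. We give a short proof of the sharp statement that uses no information about Fatou components. Its main step is to apply the three circles theorem and rescale once. The same argument removes the exceptional set from the parameter-space theorem of Gauthier and Vigny in every degree.

## 1. Results and previous work

Let $f$ be a complex polynomial of degree $d\ge2$. Write $x^+=\max(x,0)$ and normalize $dd^c\log|z|=\delta_0$. "Conjugate" always means affinely conjugate. Put

$$
g=\lim_{n\to\infty}d^{-n}\log^+|f^n|,\qquad \mu_f=dd^cg,\qquad
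\nu_n^\lambda=\frac1{d^n-1}\sum_{(f^n)'(z)=\lambda}\delta_z ,
$$

where solutions are counted with multiplicity.

**Theorem A.** *For every $\lambda\in\mathbb C$, the measures $\nu_n^\lambda$ converge weakly to $\mu_f$, except when $\lambda=0$ and $f$ is conjugate to $z^d$.*

In the excluded case $\nu_n^0$ is a fixed Dirac mass, so the exclusion is necessary, as noted in [GV]. We deduce Theorem A from a uniqueness property of the Green function.

**Theorem B.** *Suppose that $f$ is not conjugate to $z^d$. If $u$ is subharmonic on $\mathbb C$ and $u^+=g$, then $u=g$.*

### Previous work

Gauthier and Vigny [GV, Theorem 1] proved the convergence in Theorem A for $\lambda$ outside a polar set, using currents and the dynamics of the tangent map. By two further arguments they showed that this set is empty when $f$ is hyperbolic, and when $f$ has neither Siegel discs nor escaping critical points.

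Okuyama [O1, Theorem 1] proved convergence for every $f$ and every $\lambda\ne0$. His is the simplest earlier proof of the full statement that I know. He takes a subharmonic limit of the potentials of $\nu_n^\lambda$ and supposes that it is negative on a Fatou component. He then:

1. obtains an affine limit of iterates from Hartogs' lemma;
2. finds a Siegel disc using the classification of periodic Fatou components;
3. linearizes, to compare $(f^n)'-\lambda$ with the powers of the multiplier;
4. reaches a contradiction by proving a Diophantine-type lower bound for those powers.

The case $\lambda=0$ is deduced separately from Brolin's theorem [Br]. Higher derivatives were treated by longer arguments in [OV] for $\lambda\neq0$ and in [O2] for $\lambda=0$. Rates of convergence outside a polar set appear in [O1, O3]; we do not consider rates here.

Buff and Gauthier [BG, Lemma 3] proved a uniqueness statement like Theorem B, assuming that the measure does not charge the boundary of any interior component of the compact set in question. Higher-dimensional versions are used in [Ga, O4]. With that lemma, Henriksen, Petersen and Uhre [HPU] obtained the equidistribution when no bounded Fatou component has the whole Julia set as its boundary.

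### What is new

- **The proof of Theorem A.** It needs none of steps 1–4, nor Brolin's theorem, nor any result on the measure of boundaries. It treats $\lambda=0$ and $\lambda\ne0$ together. The whole proof is Section 2.
- **Theorem B**, with no hypothesis on boundaries. I have not found it in the literature. It is sharp: for $f=z^d$, take $u=\log|z|$.
- **Theorem C** in Section 3, which shows that the polar exceptional sets in [GV, Theorem 2] are empty. Gauthier and Vigny proved this for $d=2$ and noted that their argument does not readily extend. To my knowledge the result is new for $d\ge3$.

The passage to a subharmonic limit is standard and is used in [BG, GV, O1]. Discs inscribed in a Fatou component appear in [O1]. Saff and Stylianopoulos [SS], following Gardiner and Pommerenke, used boundary geometry to force equidistribution of zeros. Our rescaling is in the spirit of Zalcman's lemma, and Lemma 2 is a relative of Fatou's theorem on smooth Julia sets. None of these results is used below.

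## 2. Proofs of Theorems A and B

We use the following textbook properties of $g$ (see [M, §9] and [R, §6.5]). It is continuous, nonnegative and subharmonic, and

$$
g\circ f=d\,g,\qquad g(z)=\log^+|z|+O(1)\quad\text{on }\mathbb C. \tag{1}
$$

Near infinity, $g=\log|\varphi|$ for an injective holomorphic function $\varphi$, the Böttcher coordinate.

We also use three standard facts about subharmonic functions.

- **Three circles** [R, §2.6]. If $u\not\equiv-\infty$ is subharmonic on $\mathbb C$, then $\max_{|z-z_0|=e^s}u$ is a finite, nondecreasing, convex function of $s\in\mathbb R$.
- **Compactness** [H, Theorem 4.1.9(a)]. A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.
- **Weak identity principle** [R, §2.7]. Subharmonic functions that agree almost everywhere agree everywhere.

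**Lemma 1.** *Let $u$ be subharmonic on $\mathbb C$, negative at $z_0$ and positive somewhere. There are $\alpha>0$ and a bounded sequence $(p_n)$ in $\mathbb C$ such that the maps $\tau_n(\zeta)=z_0+p_ne^{\zeta/d^n}$ satisfy*

$$
d^n u^+(\tau_n(\zeta))\le\alpha(\operatorname{Re}\zeta)^++o(1)
\quad\text{and}\quad
d^nu^+(\tau_n(1))\to\alpha, \tag{2}
$$

*where the $o(1)$ is locally uniform in $\zeta\in\mathbb C$.*

*Proof.* The function $M(s)=\max_{|z-z_0|=e^s}u$ is convex and nondecreasing. It is negative near $-\infty$ by upper semicontinuity, and it is positive somewhere. So it vanishes at some $s_0$, and by convexity its right derivative $\alpha$ at $s_0$ is finite and positive. Thus

$$
M(s_0+x)^+=\alpha x^++o(|x|)\qquad(x\to0).
$$

Choose $p_n$ with $|p_n|=e^{s_0}$ and $u(\tau_n(1))=M(s_0+d^{-n})$. Since $|\tau_n(\zeta)-z_0|=\exp(s_0+d^{-n}\operatorname{Re}\zeta)$, we obtain (2). ∎

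**Lemma 2.** *Let $\Phi$ be entire and $\alpha>0$. If $g(\Phi(\zeta))\le\alpha(\operatorname{Re}\zeta)^+$ on $\mathbb C$, with equality at $\zeta=1$, then $f$ is conjugate to $z^d$.*

*Proof.* Equality holds on the right half-plane, by the maximum principle applied to $g\circ\Phi-\alpha\operatorname{Re}\zeta$. It holds elsewhere because $g\ge0$. Hence

$$
g(\Phi(\zeta))=\log^+|e^{\alpha\zeta}|\qquad(\zeta\in\mathbb C).
$$

For large $\operatorname{Re}\zeta$, the point $\Phi(\zeta)$ therefore lies in the domain of $\varphi$, and $e^{-\alpha\zeta}\varphi(\Phi(\zeta))$ has modulus $1$, so it is constant. As $\varphi$ is injective, $\Phi(\zeta+2\pi i/\alpha)=\Phi(\zeta)$ for such $\zeta$, and hence for all $\zeta$.

We can thus write $\Phi(\zeta)=\psi(e^{\alpha\zeta})$, where $\psi$ is holomorphic on $\mathbb C^*$ and $g(\psi(w))=\log^+|w|$. By (1), $|\psi(w)|\le C\max(1,|w|)$. So $\psi$ extends across $0$ and is a nonconstant affine map.

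By (1) again, $F=\psi^{-1}\circ f\circ\psi$ satisfies $\log^+|F(w)|=d\log^+|w|$. Thus $F(w)/w^d$ has modulus $1$ for $|w|>1$ and is constant. It follows that $f$ is conjugate to $z^d$. ∎

**Proof of Theorem B.** If $u\ne g$, then $u$ is negative somewhere, and Lemma 1 applies. Put $\Phi_n=f^n\circ\tau_n$. Then

$$
g\circ\Phi_n=d^n\,g\circ\tau_n=d^n\,u^+\circ\tau_n .
$$

By (1) and (2), the entire functions $\Phi_n$ are locally uniformly bounded. By Montel's theorem, a subsequence converges locally uniformly to an entire function $\Phi$. By (2) and the continuity of $g$, this limit satisfies the hypotheses of Lemma 2. So $f$ is conjugate to $z^d$, a contradiction. ∎

**Corollary 3.** *Suppose that $f$ is not conjugate to $z^d$. Let $u_n$ be subharmonic on $\mathbb C$ and locally uniformly bounded above, with $u_n^+\to g$ almost everywhere. Then $u_n\to g$ in $L^1_{\rm loc}$.*

*Proof.* No subsequence tends to $-\infty$, since $g>0$ near infinity. So every subsequence has a further subsequence converging, in $L^1_{\rm loc}$ and almost everywhere, to a subharmonic function $u$. The subharmonic functions $u^+$ and $g$ agree almost everywhere, hence everywhere. Theorem B gives $u=g$. ∎

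**Proof of Theorem A.** The statement is invariant under conjugacy. For $f=z^d$ and $\lambda\ne0$, the solutions of $d^nz^{d^n-1}=\lambda$ are equally spaced on a circle about $0$ whose radius tends to $1$, and the result follows.

Now suppose that $f$ is not conjugate to $z^d$, and let

$$
u_n=d^{-n}\log|(f^n)'-\lambda|.
$$

By (1), $\log^+|f'|=(d-1)g+O(1)$ on $\mathbb C$. Therefore, uniformly in $z$,

$$
\sum_{k=0}^{n-1}\log^+|f'(f^k(z))|=(d^n-1)\,g(z)+O(n). \tag{3}
$$

By the chain rule, this sum is at least $\log^+|(f^n)'(z)|$. Subtracting $\lambda$ changes $\log^+|\cdot|$ by at most $\log(1+|\lambda|)$. Hence $u_n^+\le g+o(1)$ uniformly. In particular, $u_n^+\to g$ wherever $g=0$.

Suppose that $g(z)>0$ and that $z$ is not one of the countably many points whose orbit contains a critical point. Then no factor $f'(f^k(z))$ vanishes, and all but finitely many have modulus greater than $1$. So the sum in (3) equals $\log|(f^n)'(z)|+O_z(1)$, and $u_n^+(z)\to g(z)$.

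Corollary 3 now gives $u_n\to g$ in $L^1_{\rm loc}$. Hence $(1-d^{-n})\nu_n^\lambda=dd^cu_n\to\mu_f$ as distributions. Since $\nu_n^\lambda$ and $\mu_f$ are probability measures, $\nu_n^\lambda\to\mu_f$ weakly. ∎

The averaged statement [GV, Proposition 1.1] follows by dominated convergence. For every probability measure $\nu$ on $\mathbb C$, with no atom at $0$ if $f$ is conjugate to $z^d$,

$$
\frac{((f^n)')^*\nu}{d^n-1}=\int\nu_n^\lambda\,d\nu(\lambda)\longrightarrow\mu_f .
$$

## 3. Parameter space

Let $(f_t)_{t\in\mathbb C^N}$ be a family of polynomials of degree $d\geq 2$ whose coefficients are entire in $t$ and whose leading coefficient never vanishes. Let $c(t)$ be an entire function with $f_t'(c(t))=0$. Write $g_t$ for the Green function of $f_t$, and set

$$
v(t)=f_t(c(t)),\qquad G(t)=g_t(v(t)).
$$

The difference $d^{-1}\log^+|f_t(z)|-\log^+|z|$ is bounded in $z$, locally uniformly in $t$. By telescoping, $g_t(z)$ is continuous and plurisubharmonic in $(t,z)$, and (1) holds locally uniformly in $t$.

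**Proposition 4.** *Suppose that $G\not\equiv0$. If $u$ is plurisubharmonic on $\mathbb C^N$ and $u^+=G$, then $u=G$.*

*Proof.* Otherwise $u$ takes both negative and positive values. Restricting to a complex line through a point of each kind, we may assume $N=1$. Take $\tau_n$ from Lemma 1. Along a subsequence $p_n$ converges, so $\tau_n$ converges locally uniformly to a constant $t_*$. Put

$$
\Phi_n(\zeta)=f^n_{\tau_n(\zeta)}\bigl(v(\tau_n(\zeta))\bigr),
\qquad\text{so that}\qquad
g_{\tau_n(\zeta)}(\Phi_n(\zeta))=d^nu^+(\tau_n(\zeta)).
$$

By (1) and (2), the entire functions $\Phi_n$ are locally uniformly bounded. By joint continuity, any subsequential limit satisfies the hypotheses of Lemma 2 for $f_{t_*}$. So $f_{t_*}$ is conjugate to $z^d$.

Its critical value $v(t_*)$ is then a superattracting fixed point. For all $t$ near $t_*$, a fixed small disc about $v(t_*)$ contains $v(t)$ and is mapped into itself by $f_t$. Hence $G=0$ near $t_*$. But $\tau_n(1)\to t_*$, and $G(\tau_n(1))>0$ for large $n$ by (2). This is a contradiction. ∎

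**Theorem C.** *Suppose that, for at least one parameter $t$, the orbit of $v(t)$ is unbounded and contains no critical point. Then for every entire function $\lambda(t)$, and in particular for every constant,*

$$
d^{-n}\bigl[(f_t^n)'(v(t))=\lambda(t)\bigr]\longrightarrow dd^cG
$$

*as currents on $\mathbb C^N$.*

*Proof.* Let $u_n(t)=d^{-n}\log|(f_t^n)'(v(t))-\lambda(t)|$. Formula (3), with $f=f_t$ and $z=v(t)$, holds locally uniformly in $t$. As in the proof of Theorem A, it gives $u_n^+\le G+o(1)$ locally uniformly. It also gives $u_n^+(t)\to G(t)$ whenever none of the entire functions $t\mapsto f_t'(f_t^k(v(t)))$, $k\geq0$, vanishes at $t$.

By hypothesis none of these functions is identically zero, so $u_n^+\to G$ almost everywhere. Also $G\not\equiv0$, so no subsequence of $(u_n)$ tends to $-\infty$.

By compactness, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $u$. This limit is plurisubharmonic because the $u_n$ are. We have $u^+=G$ almost everywhere, hence everywhere, and Proposition 4 gives $u=G$. Thus $u_n\to G$ in $L^1_{\rm loc}$, and the Poincaré–Lelong formula finishes the proof. ∎

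The family in [GV] is indexed by $(c,a)=(c_1,\dots,c_{d-2},a)\in\mathbb C^{d-1}$ and is determined by

$$
P_{c,a}'(z)=\prod_{j=0}^{d-2}(z-c_j),\qquad c_0=0,\qquad P_{c,a}(0)=a^d.
$$

The activity current of $c_i$ is $T_i=dd^c\,g_{c,a}(c_i)$.

**Corollary 5.** *For every $i$ and every $\lambda\in\mathbb C$,*

$$
d^{-(n+1)}\bigl[(P_{c,a}^n)'(P_{c,a}(c_i))=\lambda\bigr]\longrightarrow T_i .
$$

*The same limit holds after integrating in $\lambda$ against any probability measure on $\mathbb C$.*

*Proof.* For $c=0$ and large real $a>0$, the orbit of $a^d$ under $z^d/d+a^d$ is positive and unbounded, and $0$ is the only critical point. So Theorem C applies, with $dd^cG=d\cdot T_i$.

Since $P_{c,a}(z)$ has total degree $d$ in $(c,a,z)$, the hypersurfaces have degree at most $(d-1)\sum_{k<n}d^{k+1}<d^{n+1}$. The normalized currents therefore have locally bounded mass, uniformly in $n$ and $\lambda$. Dominated convergence gives the second assertion. ∎

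This proves both parts of [GV, Theorem 2] with no exceptional set. The factor printed there is $d^{-n}$. It should be $d^{-(n+1)}$, because the orbit starts at the critical value while $T_i$ is normalized at the critical point.

For $f_t(z)=z^2+t$, Theorem C also gives the result of [GV, §3.4] on the Mandelbrot set.

## 4. Higher derivatives

**Corollary 6.** *Suppose that $f$ is not conjugate to $z^d$. For every integer $m\ge0$ and every polynomial $R$, the zeros of $(f^n)^{(m)}-R$ equidistribute towards $\mu_f$.*

*Proof.* Let $u_n=d^{-n}\log|(f^n)^{(m)}-R|$. By (1), $|f^n|\le Ce^{d^ng}$. Cauchy's estimate on discs of radius $1/n$ and the continuity of $g$ give $u_n^+\le g+o(1)$ locally uniformly.

Take a disc whose closure lies in $\{g>0\}$. For large $n$ we can write $f^n=\exp(d^nh_n)$ on this disc, with $h_n$ holomorphic and $\operatorname{Re}h_n\to g$ uniformly. So $g$ is harmonic there, and $h_n'\to2\partial_zg$ locally uniformly, together with all derivatives. Differentiating $m$ times gives

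$$
(f^n)^{(m)}=d^{nm}f^n\cdot\bigl((2\partial_zg)^m+o(1)\bigr).
$$

The set $\{g>0\}$ is connected, since it contains a neighbourhood of infinity and has no bounded component by the maximum principle. As $g$ is nonconstant on it, the holomorphic function $\partial_zg$ has only isolated zeros there. Hence $u_n\to g$ almost everywhere on $\{g>0\}$. Corollary 3 applies, and we take $dd^c$. ∎

For polynomials not conjugate to $z^d$, Corollary 6 contains [OV, Theorem 1] and [O2, Theorem 1]. With $m=0$ it also gives Brolin's theorem ($R$ constant) and the equidistribution of periodic points ($R(z)=z$).

## References

[Br] H. Brolin, *Invariant sets under iteration of rational functions*, Ark. Mat. 6 (1965), 103–144.

[BG] X. Buff and T. Gauthier, *Quadratic polynomials, multipliers and equidistribution*, arXiv:1306.2736.

[Ga] T. Gauthier, *Equidistribution towards the bifurcation current I: Multipliers and degree d polynomials*, arXiv:1312.7554.

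[GV] T. Gauthier and G. Vigny, *Distribution of points with prescribed derivative in polynomial dynamics*, arXiv:1606.05422.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[HPU] C. Henriksen, C. L. Petersen and E. Uhre, *Value distributions of derivatives of K-regular polynomial families*, arXiv:2312.14655.

[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[O1] Y. Okuyama, *Value distribution of the sequences of the derivatives of iterated polynomials*, arXiv:1607.08037.

[O2] Y. Okuyama, *Equidistribution of the zeros of higher order derivatives in polynomial dynamics*, arXiv:2309.03296.

[O3] Y. Okuyama, *Selberg and Brolin on value distribution of complex dynamics*, arXiv:2602.08454.

[O4] Y. Okuyama, *Equidistribution, multipliers, and moving targets in polynomial families*, arXiv:2610.25509.

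[OV] Y. Okuyama and G. Vigny, *Value distribution of derivatives in polynomial dynamics*, arXiv:1904.06858.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[SS] E. B. Saff and N. Stylianopoulos, *On the zeros of asymptotically extremal polynomial sequences in the plane*, arXiv:1409.0726.
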